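\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pro}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title{Bott vanishing on Fano manifolds of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that projective space is the only Fano manifold of dimension
$n$ and index at least $\frac23n+1$ that satisfies Bott vanishing. The
same holds for index greater than $\frac12n+1$ as soon as twice the
fundamental divisor is effective, and this bound on the index is sharp.
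No base point freeness or ampleness property beyond the definition of a
Fano manifold is assumed.
\end{abstract}

\section{Introduction}
A complex projective manifold $X$ satisfies \emph{Bott vanishing} if
$$H^q(X,\Omega_X^j\otimes L)=0$$
for all $q>0$, $j\geq0$ and all ample line bundles $L$. Toric manifolds
have this property (see \cite{BTLM}), and so do manifolds with an
int-amplified endomorphism, by a theorem of Kawakami and Totaro
\cite{KT}. It is an open problem whether $\PP^n$ is the only Fano
manifold with Picard group of rank $1$ that satisfies Bott vanishing.
Other candidates have been excluded among Grassmannians and quadrics
\cite{Sn}, threefolds \cite{KT}, \cite{T2}, and various classes of
fourfolds \cite{SZ}, \cite{Wa}. These results rest on a classification or
on explicit models. The aim of this paper is to settle the problem for
manifolds of large index in every dimension, where no classification is
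available.

Recall that the index of a Fano manifold $X$ is the largest integer $r$
such that $-K_X=rH$ for a line bundle $H$, called the fundamental
divisor. We write $\mathcal{E}(k)$ for $\mathcal{E}\otimes H^{k}$ and
$e(X)$ for the topological Euler characteristic.

\begin{thm}\label{main1}
A Fano manifold of dimension $n$ and index $r\geq\frac23n+1$ that
satisfies Bott vanishing is isomorphic to $\PP^n$.
\end{thm}

\begin{thm}\label{main2}
Let $X\not\simeq\PP^n$ be a Fano manifold of dimension $n$ and index
$r>\frac12n+1$. Suppose that $H^0(X,2H)\neq0$ or that $e(X)\neq0$. Then
$H^q(X,\Omega_X^j(k))\neq0$ for some $q>0$, some $j$, and some
$k\in\{1,2\}$.
\end{thm}

The bound in Theorem \ref{main2} cannot be lowered, since
$\PP^a\times\PP^a$ is toric of index $\frac12n+1$. The extra hypothesis
is expected to hold always, because Kawamata's effective non-vanishing
conjecture \cite{Ka} predicts $H^0(X,H)\neq0$. We have not been able to
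remove it for $\frac12n+1<r<\frac23n+1$. Theorem \ref{main2} is a special
case of Theorem \ref{general}, which also applies to some manifolds of
small index. For arbitrary index the problem remains open.

The method is as follows. Bott vanishing turns the numbers
$h^0(\Omega_X^j(k))$, $k>0$, into Euler characteristics. These satisfy
linear relations, which are twisted versions of the identity of Libgober
and Wood \cite{LW}. The relations force a Fano manifold other than
$\PP^n$ to carry a twisted form whose degree $j$ is large compared with
its weight $k$. We show that no such form exists.

The idea of restricting forms and distributions to minimal rational
curves is due to Hwang and Mok (see \cite{HM}, \cite{Hw}, and \cite{HK}
for chains of such curves). When $H$ is very ample, the tangent directions
of the lines through a general point form a smooth projective variety, and
they study it with Zak's theorem on tangencies \cite{Za}. Here $H$ is not
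even known to have a section, and the variety of tangent directions may be
singular. We use instead complete one-parameter families of pairs of
intersecting lines, each line passing through a fixed point. The tangent
vectors of the two lines have weight $-1$ along such a family, and the
vanishing we need follows from the positivity of $H$ on a complete curve.
The families are constructed in Section \ref{lines}, the vanishing
theorems are proved in Section \ref{forms}, and the numerical argument is
given in Section \ref{euler}.

\section{Lines and hinges}\label{lines}
In this section and the next, $X$ is a Fano manifold of dimension
$n\geq2$ with $\Pic X=\mathbb{Z}H$ and $-K_X=rH$. We put
$$c=n+1-r.$$

\subsection{Lines}
A \emph{line} is a morphism $f\colon\PP^1\to X$ with $\deg f^*H=1$, taken
up to reparametrization. Lines cannot break, so they form a projective
moduli space with a universal $\PP^1$-bundle. We assume that $X$ is
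covered by lines and fix an irreducible component $\KK$ of this space
whose members cover $X$. From now on a line means a member of $\KK$. Let
$\mathcal{U}\to\KK$ be the universal family; it is the irreducible variety
of pointed lines. We use the following standard facts (see
\cite[II.3.7, II.3.11, IV.2.9]{Ko} and \cite[Sec.~1]{Hw}).

\begin{enumerate}
\item[(L1)] There is a dense open set $X^\circ\subset X$ such that
$f^*T_X$ is nef for every line meeting $X^\circ$. For $x\in X^\circ$ the
fiber $K_x$ of $\mathcal{U}\to X$ is smooth and projective of pure
dimension $n-c-1$. We denote by $U_x\to K_x$ the universal $\PP^1$-bundle
and by $e_x\colon U_x\to X$ the evaluation map. It contracts the marked
section to $x$.
\item[(L2)] A general line avoids any given closed subset of codimension
at least $2$, and it is \emph{standard}, that is
$$f^*T_X\simeq\OO(2)\oplus\OO(1)^{n-c-1}\oplus\OO^{c}.$$
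A standard line $\ell$ is an immersion. We denote by
$T^+_\ell\subset f^*T_X$ the sum of the positive summands and by
$N_\ell\subset f^*\Omega_X$ its annihilator. The ranks of these bundles
are $n-c$ and $c$.
\item[(L3)] Let $\ell\in K_x$ be standard. At any point $z$ of
$\ell\subset U_x$ other than the marked one, $e_x$ is an immersion with
tangent image $T^+_{\ell,z}$. The map that sends a member of $K_x$,
together with a non-zero tangent vector at its marked point, to the image
of this vector in $T_xX$ has differential with image $T^+_{\ell,x}$ at
$\ell$.
\end{enumerate}

The bundle $N_\ell$ is trivial. So a covector $\xi\in N_{\ell,x}$ extends
uniquely to a section of $f^*\Omega_X$. We call the value of this section
at $z$ the \emph{transport} of $\xi$ to $z$.

We say that $\KK$ is \emph{defective} if, for general $z\in X$, we have
$T^+_{\ell,z}\cap T^+_{\ell',z}\neq0$ for all standard
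$\ell,\ell'\in K_z$. This is automatic when $n>2c$.

\subsection{The cone}
Let $Y\to X$ be the complement of the zero section in the total space of
$H^{-1}$, and let $E$ be the Euler vector field on $Y$. The invariant
vector fields on $Y$ form the Atiyah bundle
$$0\to\OO_X\xrightarrow{E}\hT\to T_X\to0.$$
Sections of $\Lambda^a\hT^*(k)$ are the $a$-forms of weight $k$ on $Y$. A
section $\alpha$ of $\Omega_X^j(k)$ is a $j$-form of weight $k$ with
$i_E\alpha=0$. By Cartan's formula,
\begin{equation}\label{cartan}
d\alpha\in H^0(X,\Lambda^{j+1}\hT^*(k)),\qquad i_E\,d\alpha=k\alpha.
\end{equation}

Let $\ell$ be a standard line. The preimage of $T_{\PP^1}$ in $f^*\hT$ is
the Atiyah bundle of $\OO(1)$, which is $\OO(1)^2$. Hence
$f^*\hT\simeq\OO(1)^{r}\oplus\OO^c$. The positive part
$P_\ell=\OO(1)^r$ is the preimage of $T^+_\ell$. In particular it contains
$E$.

\begin{lem}\label{legs}
Let $k\geq1$ and let $\ell$ be a standard line. A section of
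$\Lambda^a\hT^*(k)$ vanishes whenever $k+1$ of its arguments lie in
$P_\ell$. A section of $\Omega_X^j(k)$ vanishes whenever $k$ of its
arguments lie in $T^+_\ell$.
\end{lem}
\begin{proof}
Contraction defines a map
$\Lambda^{k+1}P_\ell\to f^*\Lambda^{a-k-1}\hT^*\otimes\OO(k)$. Its source
is a sum of copies of $\OO(k+1)$, and its target is a sum of line bundles
of degree at most $k$. So it is zero. The second assertion follows by
applying the first to $d\alpha$ and using (\ref{cartan}).
\end{proof}

\subsection{Moving a hinge}
A \emph{hinge} consists of a point $z\in X^\circ$, two pointed lines
$\ell_1,\ell_2\in K_z$, and a point $x_i$ on each $\ell_i$. We call $z$
the vertex and $x_1,x_2$ the ends. Hinges form a smooth, possibly
disconnected, variety $\mathcal{S}$. By a general hinge we mean a general
point of any component of $\mathcal{S}$. For a general hinge the lines
$\ell_i$ are standard and the ends lie in $X^\circ\setminus\{z\}$. We
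write $T_i^+=T^+_{\ell_i,z}$ and denote by $v_i\in T_zX$ a non-zero
tangent vector to $\ell_i$.

\begin{lem}\label{collinear}
If the ends of a general hinge are joined by a line, then $v_2\in T_1^+$.
\end{lem}
\begin{proof}
Being joined by a line is a closed condition. So it holds on the whole
component of $\mathcal{S}$, and in particular for every position of $x_2$
on $\ell_2$. Thus $\ell_2$ is contained in $Z=e_{x_1}(U_{x_1})$. By (L3)
the map $e_{x_1}$ is generically finite on each component of $U_{x_1}$, so
$Z$ has pure dimension $n-c$. The pair $(\ell_1,z)$ is a general point of
a component of $U_{x_1}$. Therefore $z$ is a smooth point of $Z$ and
$T_zZ=T_1^+$.
\end{proof}

Fix a general hinge and consider the projective scheme
$$B=U_{x_1}\times_XU_{x_2}.$$
The hinge defines a point $b_0\in B$. Near $b_0$, the scheme $B$ is the
fiber of the map $\mathcal{S}\to X\times X$ given by the ends. By (L3) the
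map $B\to X$ is unramified at $b_0$, and the tangent space of $B$ at $b_0$
is $T_1^+\cap T_2^+$. Since the hinge is general, this fiber is smooth at
$b_0$. So
\begin{equation}\label{dimB}
\dim_{b_0}B=\dim(T_1^+\cap T_2^+).
\end{equation}

Let $\Gamma$ be the normalization of an irreducible curve in $B$ through
$b_0$. We fix a point of $\Gamma$ over $b_0$ and call it $b_0$ again. A
point $b\in\Gamma$ determines lines $\ell_i(b)\in K_{x_i}$ and a common
point $z(b)$ of these lines. For general $b$ both lines are standard. Let
$\hT_\Gamma$ be the Atiyah bundle of $z^*H$ on $\Gamma$. The differential
of $z^*Y\to Y$ is a map $\hT_\Gamma\to z^*\hT$ that preserves $E$. At a
general point $b$ its image lies in $P_{\ell_1(b)}$, by (L3).

\begin{lem}\label{curve}
Suppose that $x_1$ and $x_2$ are not joined by a line.
\begin{enumerate}
\item We have $\deg z^*H>0$, and every homomorphism
$\hT_\Gamma\to\OO_\Gamma$ vanishes on $E$.
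\item There are sections $u_1,u_2$ of $z^*\hT(-1)$ such that $u_i(b)$ lies
in $P_{\ell_i(b)}$ for general $b$, and $u_i(b_0)$ projects to a non-zero
multiple of $v_i$.
\item For each $a\geq0$ there is a vector bundle $F_a$ on $\Gamma$ which
embeds as a subbundle both in $\Lambda^aT^*_{x_1}X\otimes\OO_\Gamma$ and
in $z^*\Omega_X^a$. When $\ell_1(b)$ is standard, the two images of the
fiber at $b$ are the fibers of $\Lambda^aN_{\ell_1(b)}$ at $x_1$ and at
$z(b)$, identified by transport.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The map $z$ is not constant, because $B\to X$ is unramified at $b_0$.
So $\deg z^*H>0$. The value on $E$ of a homomorphism
$\hT_\Gamma\to\OO_\Gamma$ is a constant. If it were non-zero, the Atiyah
extension of $z^*H$ would split, which forces $\deg z^*H=0$.

(2) If $z(b)=x_1$, then $\ell_2(b)$ joins $x_1$ to $x_2$. So $z(b)\neq x_1$
for all $b\in\Gamma$, and likewise $z(b)\neq x_2$. Fix a point
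$\hat x_i\in Y$ over $x_i$, and let $\hat z\in Y$ lie over $z(b)$. The two
marked points of $\ell_i(b)$ are distinct. Hence there is a unique
$\CC^*$-equivariant map $G\colon\CC^2\setminus\{0\}\to Y$ lifting a
parametrization of $\ell_i(b)$ that sends $[1:0]$ and $[0:1]$ to the
marked points, and such that $G(1,0)=\hat x_i$ and $G(0,1)=\hat z$. Put
$$u_i(b,\hat z)=\frac{\partial G}{\partial s}(0,1)\in T_{\hat z}Y,$$
where $(s,t)$ are the coordinates on $\CC^2$. This vector depends
holomorphically on $(b,\hat z)$. Replacing $\hat z$ by $\lambda\hat z$
replaces $G(s,t)$ by $G(s,\lambda t)=\lambda G(s/\lambda,t)$. So $u_i$ has
weight $-1$, and it is a section of $z^*\hT(-1)$. It is tangent to the
cone over $\ell_i(b)$, which gives the remaining assertions.

(3) Let $p\colon\Sigma\to\Gamma$ be the family of the lines $\ell_1(b)$,
with evaluation map $e\colon\Sigma\to X$. Put $F_a=p_*e^*\Omega_X^a$. This
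sheaf is locally free, and its fiber at any $b$ injects into
$H^0(\ell_1(b),e^*\Omega_X^a)$. Since $x_1\in X^\circ$, the bundle $T_X$
is nef on every $\ell_1(b)$. So a non-zero section of $e^*\Omega^a_X$ on
such a line has no zeros. Restriction to the two sections of $p$ given by
$x_1$ and $z$ therefore embeds $F_a$ as a subbundle in the two bundles of
the statement. Near a standard line, $F_a$ commutes with base change, and
its fiber is $H^0(\Lambda^aN_{\ell_1(b)})$.
\end{proof}

\section{Vanishing of twisted forms}\label{forms}
In this section we show that large index excludes forms of high degree and
low weight. Let $W\subset T_X$ be the saturated subsheaf whose fiber at a
general point $z$ is spanned by the tangent vectors of the lines through
$z$. By (L3), $W_z$ contains $T^+_{\ell,z}$ for every standard
$\ell\in K_z$.

\subsection{Tangencies}
The next two lemmas take the place of Zak's theorem.

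\begin{lem}\label{transport}
Let $(\ell,x)$ be a general pointed line, let $\Phi\subset K_x$ be an
irreducible closed subvariety containing $\ell$, and let $\xi\in T_x^*X$
lie in $N_{\ell',x}$ for all standard $\ell'\in\Phi$. Assume one of the
following:
\begin{enumerate}
\item[(a)] $\KK$ is defective and $\Phi$ is a component of $K_x$;
\item[(b)] $\dim\Phi\geq c$.
\end{enumerate}
Then the transport of $\xi$ to a general point $z\in\ell$ annihilates
$W_z$.
\end{lem}
\begin{proof}
Complete $(\ell_1,x_1)=(\ell,x)$ and $z$ to a general hinge. The line
$\ell_2$ can be taken to be a general member of any component of $K_z$. So
it is enough to show that the transport of $\xi$ kills $v_2$. If the ends
are joined by a line, this follows from Lemma \ref{collinear}. Suppose
that they are not.

We claim that there is a curve in $B$ through $b_0$ along which
$\ell_1(b)\in\Phi$. In case (a) this follows from (\ref{dimB}), since the
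components of $K_x$ are disjoint. In case (b), the variety $X$ is smooth,
so every component of $U_{x_1}|_\Phi\times_XU_{x_2}$ has dimension at
least
$$(\dim\Phi+1)+(n-c)-n\geq1.$$

Let $\Gamma$ be the normalization of such a curve. The constant section
$\xi$ of $T^*_xX\otimes\OO_\Gamma$ lies generically in the subbundle $F_1$
of Lemma \ref{curve}. So it is a section of $F_1$, and it defines a
section $\tilde\xi$ of $z^*\Omega_X$ whose value at $b_0$ is the transport
of $\xi$. Now $\tilde\xi(u_2)$ is a section of $z^*H^{-1}$, which has
negative degree. Hence $\tilde\xi(u_2)=0$.
\end{proof}

\begin{lem}\label{span}
If $\KK$ is defective, then $W=T_X$. Moreover, in case \textup{(b)} of
Lemma \ref{transport} we then have $\xi=0$.
\end{lem}
\begin{proof}
Let $W^\perp\subset\Omega_X$ be the annihilator of $W$, and let $a$ be its
rank. Along a general line $\ell$ it is a subbundle of $\Omega_X$. Let
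$x\in\ell$ be general. By case (a) of Lemma \ref{transport}, the sections
of $N_\ell$ with value in $W_x^\perp$ at $x$ are sections of
$f^*W^\perp$. So $f^*W^\perp$ is trivial. Since $\Pic X=\mathbb{Z}H$, the
line bundle $\det W^\perp$ is trivial, and we obtain a non-zero
holomorphic $a$-form on $X$. On a Fano manifold this implies $a=0$. The
second assertion follows, since transport is injective.
\end{proof}

\subsection{Forms of weight one and two}

\begin{thm}\label{low}
If $\KK$ is defective, then $H^0(X,\Omega_X^j(1))=0$ for $j\geq1$ and
$H^0(X,\Omega_X^j(2))=0$ for $j\geq2$.
\end{thm}
\begin{proof}
By Lemma \ref{legs}, a section of $\Omega_X^j(1)$ is killed by contraction
with the tangent vector of a standard line. These vectors span the tangent
space at a general point, by Lemma \ref{span}. This proves the first
assertion.

Let $\alpha\in H^0(X,\Omega_X^j(2))$ with $j\geq2$. By Lemma \ref{span}
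again, it is enough to show that the $(j-2)$-form
$\alpha(v_1,v_2,\,\cdot\,)$ vanishes for a general hinge. If the ends are
joined by a line, then $v_1,v_2\in T_1^+$ by Lemma \ref{collinear}, and
Lemma \ref{legs} applies.

Otherwise, choose a curve $\Gamma$ through $b_0$, which exists by
(\ref{dimB}). The form $d\alpha$ has weight $2$ and the sections $u_1,u_2$
have weight $-1$. So we obtain a homomorphism
$$\Theta\colon\hT_\Gamma\longrightarrow z^*\Lambda^{j-2}\hT^*,\qquad
w\longmapsto d\alpha(w,u_1,u_2,\,\cdot\,).$$
At a general point $b$ of $\Gamma$, both $w$ and $u_1$ lie in
$P_{\ell_1(b)}$. By Lemma \ref{legs}, the form $\Theta(w)$ vanishes as
soon as one of its arguments lies in $P_{\ell_1(b)}$. This means that it
belongs to $\Lambda^{j-2}N_{\ell_1(b)}$. Therefore $\Theta$ takes values
in the subbundle $F_{j-2}$, which embeds in a trivial bundle. Applying
Lemma \ref{curve}(1) to each coordinate gives $\Theta(E)=0$. By
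(\ref{cartan}) we have $\Theta(E)=2\alpha(u_1,u_2,\,\cdot\,)$, and it
remains to evaluate at $b_0$.
\end{proof}

\subsection{Forms of arbitrary weight}
We need the tensor product theorem for filtered vector spaces. Let $L/K$
be an extension of fields of characteristic $0$, and let $V$ be a
finite-dimensional $K$-vector space with a decreasing filtration on
$V\otimes_KL$. The slope of a non-zero $K$-subspace $G\subset V$ is
$$\mu(G)=\frac1{\dim G}\sum_i i\,\dim\operatorname{gr}^i(G\otimes_KL),$$
and $V$ is semistable if no subspace has slope larger than $\mu(V)$. By a
theorem of Faltings--W\"ustholz and Totaro, tensor products of semistable
spaces are semistable (\cite{FW}, \cite{T1}; see \cite[Thm.~1.2.1]{DOR}
for this form). Applying this to the Harder--Narasimhan filtration gives
\begin{equation}\label{tensor}
\mu_{\max}(V^{\otimes j})=j\,\mu_{\max}(V),
\end{equation}
where $\mu_{\max}$ denotes the largest slope of a subspace.

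\begin{thm}\label{high}
If $n\geq3c$, then $H^0(X,\Omega_X^j(k))=0$ for all $k\geq1$ and all
$j\geq\max(1,2k-2)$.
\end{thm}
\begin{proof}
We have $n>2c$, so $\KK$ is defective and $W=T_X$. Let $K=\CC(X)$ and
$L=\CC(\mathcal{U})$, and let $V$ be the generic fiber of $\Omega_X$. The
spaces $N_{\ell,x}$ define a subspace $N\subset V\otimes_KL$ of dimension
$c$. Filter $V\otimes_KL$ by giving weight $1$ to $N$ and weight $0$ to
the quotient.

Suppose that $0\neq\alpha\in H^0(X,\Omega_X^j(k))$. Write $\alpha$ in a
basis of $V\otimes_KL$ that extends a basis of $N$. By Lemma \ref{legs},
each monomial that occurs has at least $j-k+1$ factors in $N$. So the line
$K\alpha\subset V^{\otimes j}$ has slope at least $j-k+1\geq j/2$. By
(\ref{tensor}) there is a non-zero subspace $G\subset V$ such that the
numbers
$$g=\dim G,\qquad m=\dim\bigl(N\cap(G\otimes_KL)\bigr)$$
satisfy $g\leq2m$. Note that $1\leq m\leq c$.

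Let $(\ell,x)$ be a general pointed line, and let $G_x\subset T_x^*X$ be
the subspace defined by $G$. The tangent vector of $\ell$ at $x$ is not
killed by $G_x$. Indeed, otherwise the irreducibility of $\mathcal{U}$
would give $G\subset W^\perp=0$. Restricting tangent vectors to $G_x$
therefore defines, on the component of $K_x$ that contains $\ell$, a
rational map $\varphi$ to the projective space of lines in $G_x^*$.

By (L3) and generic smoothness, the affine tangent space to the image of
$\varphi$ at $\varphi(\ell)$ is the image of $T^+_{\ell,x}$ in $G_x^*$.
This space has dimension $g-m$, and its annihilator is
$G_x\cap N_{\ell,x}$. Let $\Phi$ be the closure of the component through
$\ell$ of the fiber of $\varphi$. Then
$$\dim\Phi=(n-c-1)-(g-m-1)\geq n-c-m\geq n-2c\geq c.$$
The tangent space to the image depends only on the point $\varphi(\ell)$.
So $G_x\cap N_{\ell',x}=G_x\cap N_{\ell,x}$ for general $\ell'\in\Phi$. A
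non-zero element $\xi$ of this space lies in $N_{\ell',x}$ for general,
and hence for all, standard $\ell'\in\Phi$. This contradicts Lemma
\ref{span}.
\end{proof}

\section{Euler characteristics}\label{euler}
We now compare the vanishing theorems with the Riemann--Roch formula. Let
$X$ be a Fano manifold of dimension $n\geq2$ with $-K_X=rH$. For
$s\geq0$ put
$$m_s(k)=\sum_{j=0}^n(-1)^j\Bigl(j-\frac n2\Bigr)^s\chi(\Omega_X^j(k)).$$
For $k=0$ the last formula below is the one of \cite{LW}.

\begin{lem}\label{moments}
The function $m_s$ is a polynomial in $k$ of degree at most $s$, and
$m_s(-k)=(-1)^sm_s(k)$. In terms of the Chern classes $c_i$ of $X$,
$$m_0=c_n,\qquad m_1=-kHc_{n-1},\qquad
m_2=\frac n{12}c_n+\frac16c_1c_{n-1}+k^2H^2c_{n-2}.$$
\end{lem}
\begin{proof}
The symmetry is Serre duality. Let $y_1,\dotsc,y_n$ be the Chern roots of
$T_X$, and put $\psi(y)=\frac y2\coth\frac y2=1+\frac{y^2}{12}+\dotsb$. By
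the Hirzebruch--Riemann--Roch theorem,
\begin{align*}
\sum_{s\geq0}m_s(k)\frac{t^s}{s!}
&=e^{-nt/2}\int_Xe^{kH}\prod_i\frac{y_i(1-e^{t-y_i})}{1-e^{-y_i}}\\
&=\int_Xe^{kH}\prod_i\Bigl(y_i\cosh\frac t2-2\psi(y_i)\sinh\frac t2\Bigr).
\end{align*}
The coefficient of $t^s$ in the last product has only terms of degree at
least $n-s$ in the $y_i$. This gives the bound on the degree. The formulas
for $m_0$ and $m_1$ are read off directly. The coefficient of $t^2$ is
$$\frac n8c_n+\frac{k^2}2H^2c_{n-2}
+\frac1{12}\int_X\sum_{i\neq i'}y_i^2\prod_{l\neq i,i'}y_l,$$
and the last integral equals $c_1c_{n-1}-nc_n$.
\end{proof}

\begin{lem}\label{identity}
Suppose that $\chi(\Omega_X^j(1))=0$ for all $j\geq1$, and put
$h=\chi(H)$. Then $e(X)=h$ and
\begin{equation}\label{key}
\sum_j(-1)^j\binom j2\chi(\Omega_X^j(2))=\frac{hn(n+1-r)}8.
\end{equation}
If moreover $\chi(\Omega_X^j(2))=0$ for all $j\geq2$, then
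$\chi(2H)=\frac{n+2}2h$.
\end{lem}
\begin{proof}
The hypothesis gives $m_s(1)=(-n/2)^sh$. By Lemma \ref{moments} and
$c_1=rH$, we obtain
$$c_n=h,\qquad Hc_{n-1}=\frac{nh}2,\qquad
H^2c_{n-2}=\frac{nh(3n-1-r)}{12}.$$
Hence
$$m_0(2)=h,\qquad m_1(2)=-nh,\qquad
m_2(2)=\frac{n^2h}4+\frac{nh(3n-1-r)}4.$$
Twice the left-hand side of (\ref{key}) equals
$$m_2(2)+(n-1)m_1(2)+\Bigl(\frac{n^2}4-\frac n2\Bigr)m_0(2)
=\frac{hn(n+1-r)}4.$$
Under the last hypothesis, the values of $m_0(2)$ and $m_1(2)$ give
$\chi(\Omega_X^1(2))=nh/2$ and $\chi(2H)=h+nh/2$.
\end{proof}

\begin{thm}\label{general}
Let $X$ be a Fano manifold of dimension $n\geq2$ with
$\Pic X=\mathbb{Z}H$ that is covered by a defective family of lines.
Suppose that $H^0(X,2H)\neq0$ or $e(X)\neq0$. If
$H^q(X,\Omega_X^j(k))=0$ for all $q>0$, all $j$, and $k=1,2$, then
$X\simeq\PP^n$.
\end{thm}
\begin{proof}
By Theorem \ref{low} we have $\chi(\Omega_X^j(1))=0$ for $j\geq1$ and
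$\chi(\Omega_X^j(2))=0$ for $j\geq2$. Lemma \ref{identity} gives
$$e(X)=h,\qquad h^0(X,2H)=\frac{n+2}2h,\qquad hn(n+1-r)=0.$$
The first two equalities show that $h\neq0$, so $r=n+1$. By the
Kobayashi--Ochiai theorem \cite{KO}, $X\simeq\PP^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $n\geq2$. Since $r>\frac12n+1$, a theorem of Wi\'sniewski
\cite{Wi} gives $\Pic X=\mathbb{Z}H$. By Mori's theorem, $X$ is covered by
rational curves of anticanonical degree at most $n+1$. As $n+1<2r$, these
curves are lines. The inequality $r>\frac12n+1$ is equivalent to $n>2c$,
so any covering family of lines is defective. Thus Theorem \ref{general}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume $n\geq2$. The hypothesis is equivalent to $n\geq3c$, and it
implies $r>\frac12n+1$. As above, $\Pic X=\mathbb{Z}H$ and $X$ is covered
by lines. Let $k$ be the least positive integer such that
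$H^0(X,\Omega_X^j(k))\neq0$ for some $j$. It exists because $H$ is ample.

Suppose that $k\geq2$. By Bott vanishing, $\chi(\Omega_X^j(l))=0$ for all
$j$ and all $0<l<k$. So each $m_s$ vanishes at the $2k-2$ points
$\pm1,\dotsc,\pm(k-1)$. By Lemma \ref{moments}, $m_s$ is identically zero
for $s\leq2k-3$. In particular
$$\sum_j(-1)^j\Bigl(j-\frac n2\Bigr)^sh^0(X,\Omega_X^j(k))=0
\qquad\text{for }0\leq s\leq2k-3.$$
By Theorem \ref{high}, only the terms with $0\leq j\leq2k-3$ can be
non-zero. The matrix of this linear system is a Vandermonde matrix, so all
these terms vanish. This contradicts the choice of $k$.

Hence $k=1$. By Theorem \ref{high} the non-zero form has degree $j=0$.
Thus $H^0(X,H)\neq0$, and we conclude by Theorem \ref{main2}.
\end{proof}

\begin{ex}
For $X=G(2,5)$ we have $n=6$, $r=5$ and $h=10$, so the right-hand side of
(\ref{key}) is $15$. It is accounted for by $h^1(\Omega_X^3(2))=5$ (see
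\cite{Sn}). For $X=\PP^a\times\PP^a$ the right-hand side is
$\binom{a+1}2^2$, and this number is $h^0(\Omega_X^2(2))$. In the second
example there are only finitely many hinges with two given general ends.
\end{ex}

\begin{rem}
Defective families of lines also occur in small index. On a Grassmannian
$G(a,b)$ with $2\leq a\leq b-2$, two spaces $T^+$ at a point meet in
dimension at least $2$. On a general hyperplane section they meet in
dimension at least $1$. On the other hand, Theorem \ref{low} fails without
some hypothesis. For the quintic del Pezzo threefold, $\Omega_X^2(2)=T_X$
has non-zero sections.
\end{rem}

\begin{rem}
If $H^0(X,2H)=0$, then the polynomial $\chi(kH)$ vanishes at the $r+3$
integers $-r-2,\dotsc,-r-1$, $-r+1,\dotsc,-1$, $1,2$. This forces
$c\geq4$. The case $c=4$ is excluded by a theorem of Liu \cite{Li}, who
proves $h^0(X,H)\geq n-2$ for Fano manifolds of index $n-3$. So the extra
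hypothesis of Theorem \ref{main2} is automatic for $n\leq10$. The first
case with $r>\frac12n+1$ in which it is needed is $n=11$, $r=7$.
\end{rem}

The proof of Theorem \ref{main1} uses the inequality $n\geq3c$ only
through Theorem \ref{high}. A positive answer to the following question
would therefore extend it to the whole range $r>\frac12n+1$.

\begin{pro}
Let $X$ be a Fano manifold of index $r>\frac12n+1$. Is
$H^0(X,\Omega_X^j(k))=0$ for all $k\geq3$ and $j\geq2k-2$?
\end{pro}

\end{document}
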